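\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}
\title{On the Heegaard Floer Poincar\'e conjecture for branched covers of positive knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ozsv\'ath and Szab\'o conjectured that a 3-manifold whose Heegaard Floer homology has rank one is a connected sum of Poincar\'e spheres. We prove this for every cyclic branched cover of every positive knot. The main step is the inequality $\dim\HF(\Sigma_n(K))\geq a(K)^{n-1}$, where $a(K)$ is the leading coefficient of the Alexander polynomial. We extend the inequality to homogeneous knots under a nondegeneracy condition. We also show that only finitely many prime positive knots of a given determinant have an L-space branched double-cover.
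\end{abstract}

\section{Introduction}

For a closed oriented 3-manifold $Y$, let $\HF(Y)$ be the Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{os:disk}, taken with coefficients in $\Z/2\Z$. A rational homology sphere is an \textit{L-space} if $\dim\HF(Y)=|H_1(Y)|$. The only known manifolds with $\dim\HF(Y)=1$ are $S^3$ and connected sums of Poincar\'e spheres $\pm\Sigma(2,3,5)$. The \textit{Heegaard Floer Poincar\'e conjecture} says that there are no others \cite{os:lect}. It holds for graph manifolds \cite{bb}, and irreducible toroidal manifolds are excluded in \cite{eft,hrw}, so the open case is the hyperbolic one.

We'll study the conjecture for $\Sigma_n(K)$, the $n$-fold cyclic cover of $S^3$ branched along a knot $K$. For $n=2$, two spectral sequences relate this manifold to diagrams of $K$. One begins at Khovanov homology \cite{os:bc}. The other, constructed by Seidel and Smith \cite{ss} and shown to be a knot invariant by Tweedy \cite{tw}, begins at the fixed-point symplectic Khovanov cohomology $Kh_{symp,inv}(K)$. Both bound $\dim\HF(\Sigma_2(K))$ from above. The conjecture calls for a bound from below that remains useful when $\det K=1$.

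A knot is \textit{positive} if it has a diagram with only positive crossings. Our main result settles the conjecture for all cyclic branched covers of these knots.

\begin{thm}\label{thm:main}
Let $K$ be a nontrivial positive knot and let $n\geq2$. Then $\dim\HF(\Sigma_n(K))=1$ if and only if $K$ is a connected sum of copies of the torus knot $T(p,q)$, where $\{n,p,q\}=\{2,3,5\}$. In that case $\Sigma_n(K)$ is a connected sum of Poincar\'e spheres.
\end{thm}

The closest earlier work is that of Boileau, Boyer and Gordon \cite{bbg1,bbg2}. They proved that a strongly quasipositive link with an L-space cyclic branched cover has a definite symmetrized Seifert form. With a theorem of Baader \cite{baader}, this settles the case of positive braids. Definiteness does not suffice for positive knots, as we'll see in Section \ref{sec:ex}. The additional input is the following bound, in which $a(K)$ is the absolute value of the leading coefficient of the Alexander polynomial.

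\begin{thm}\label{thm:rank}
If $K$ is positive, then $\dim\HF(\Sigma_n(K))\geq a(K)^{n-1}$ for all $n\geq 2$.
\end{thm}

The Seidel--Smith spectral sequence converges to $\HF(\Sigma_2(K)\#(S^2\times S^1))$, so these theorems have an immediate consequence.

\begin{cor}
If $K$ is positive, then $\dim Kh_{symp,inv}(K;\Z/2\Z)\geq 2a(K)$. If this dimension is $2$, then $K$ is the unknot or a connected sum of copies of $T(3,5)$.
\end{cor}

We prove Theorem \ref{thm:rank} by putting $a(K)^{n-1}$ Stein structures on one 4-manifold and applying a theorem of Plamenevskaya \cite{plam}. That $\Sigma_n(K)$ is Stein fillable is known \cite{hkp}. The point here is that the Seifert surface can be completed to a fiber surface in many ways, and that a different completion can be used on each sheet of the cover. The completions are related to the proofs by Nakamura \cite{nak} and Rudolph \cite{rud} that positive links are strongly quasipositive. They are indexed by hypertrees, which K\'alm\'an and Mathews \cite{km} used to classify tight contact structures on the Seifert surface complements of special alternating links.

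The bound persists when both signs of crossing occur. A diagram is \textit{homogeneous} \cite{crom} if the crossings in each block of its Seifert graph have the same sign. Given such a diagram of $K$, fix a spanning tree of the Seifert graph. Let $K_+$ (resp.\ $K_-$) be the link obtained by smoothing the negative (resp.\ positive) crossings outside the tree.

\begin{thm}\label{thm:homog}
Let $K$ be a homogeneous knot, and suppose that $\Sigma_n(K)$, $\Sigma_n(K_+)$ and $\Sigma_n(K_-)$ are rational homology spheres. Then $\dim\HF(\Sigma_n(K))\geq a(K)^{n-1}$.
\end{thm}

Finally, Greene \cite{greene} conjectured that only finitely many quasi-alternating links have a given determinant. The stronger statement for links with L-space branched double-covers is false in general \cite{gw}. It is true for prime positive knots.

\begin{thm}\label{thm:finite}
For each $N$, there are only finitely many prime positive knots $K$ such that $\Sigma_2(K)$ is an L-space and $\det K\leq N$.
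\end{thm}

\section{Topological preliminaries}

\subsection{Stein domains and Lefschetz fibrations}\label{sec:stein}

We use the duality and composition laws for cobordism maps from \cite{os:tri}, together with the following.

\begin{thm}[{\cite[Theorem 4]{plam}, \cite[Lemma 2.11]{ghig}}]\label{thm:plam}
Let $(W,J)$ be a Stein domain with boundary $(Y,\xi)$, and regard $W$ minus a ball as a cobordism from $-Y$ to $-S^3$. The image of the contact class $c(\xi)\in\HF(-Y)$ under $\widehat F_{W,\ft}$ is nonzero if and only if $\ft$ is the $\Spinc$ structure of $J$.
\end{thm}

The references use $HF^+$. The version above follows because $\HF(S^3)\to HF^+(S^3)$ is injective. In particular, Stein structures on $W$ with distinct Chern classes have linearly independent contact classes.

A \textit{framing} $\tau$ of a compact oriented surface $P$ with boundary is a homotopy class of trivializations of $TP$. It gives each oriented immersed curve $\gamma$ a winding number $w_\tau(\gamma)$. Framings form an affine space over $H^1(P;\Z)$, and we choose signs so that $w_\tau(\gamma)-w_{\tau'}(\gamma)=(\tau-\tau')(\gamma)$.

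A positive Lefschetz fibration over the disk with fiber $P$ and homologically nontrivial vanishing cycles carries a Stein structure \cite{lp,ao}. For any framing $\tau$ of $P$, its first Chern class is represented by the cocycle with value $w_\tau(\gamma)$ on the 2-handle attached along the vanishing cycle $\gamma$ \cite{eo}.

\subsection{L-spaces and branched covers}

Call a link \textit{definite} if the symmetrized Seifert form of a minimal genus Seifert surface is definite. The \textit{ADE links} bound the plumbings of positive Hopf bands along the simply laced Dynkin diagrams. Their branched double-covers are spherical, and hence are L-spaces. The only one of determinant $1$ is $T(3,5)$, which corresponds to $E_8$. We'll need four known results.

\begin{enumerate}[(L1)]
\item \cite[Theorem 1.1, Corollary 1.2]{bbg1} Let $K$ be a nontrivial strongly quasipositive knot (for instance, a positive knot) such that $\Sigma_n(K)$ is an L-space. Then $K$ is definite. If also $a(K)=1$, then $n\leq5$. In that case $\Delta_K$ is a product of powers of the cyclotomic polynomials $\Phi_6$ and $\Phi_{10}$ if $n=3$, and is a power of $\Phi_6$ if $n=4$ or $5$.
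\item \cite[Theorem 2]{baader} A prime definite positive braid link is an ADE link.
\item \cite[Theorem 4.1]{baldwin} The branched double-cover of the closure of the 3-braid $(\sigma_1\sigma_2)^{3j}\sigma_1^m$ is an L-space only if $j=\pm1$.
\item \cite{rr} If two Dehn fillings of a rational homology solid torus are L-spaces, then so is every filling in the interval between them that misses the rational longitude.
\end{enumerate}

\section{Positive diagrams and hypertrees}

\subsection{Blocks and the Seifert lattice}

Let $D\subset S^2\subset S^3$ be a connected positive link diagram. We draw it as its Seifert circles together with an arc, called an \textit{edge}, at each crossing. Let $F$ be the surface given by Seifert's algorithm, with all disks placed below $S^2$. It has minimal genus \cite{crom}.

A \textit{block} of the Seifert graph is a maximal connected subgraph with no cut vertex of its own. A \textit{dipole} is a block with two vertices. The blocks are joined at circles in the pattern of a tree, and $F$ is an iterated Murasugi sum of their surfaces. Two blocks at a circle $v$ are \textit{linked} if two edges of one and two edges of the other end alternately on $v$. Linked blocks lie on opposite sides of $v$. Let $H(D)$ be the graph whose vertices are the blocks and whose edges are the linked pairs.

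\begin{lem}\label{lem:split}
If $H(D)$ is disconnected, then $D$ is a connected sum of two diagrams that partition its blocks. If $H(D)$ is connected, then the blocks at each circle span a connected subgraph. Every cycle in $H(D)$ consists of blocks at one circle, and so has even length.
\end{lem}

\begin{proof}
Because the blocks are joined in the pattern of a tree, $H(D)$ is connected exactly when the subgraph at each circle is, and each cycle lies in one such subgraph. Suppose that the subgraph at $v$ is disconnected. Unlinked blocks end in complementary arcs of $v$, and therefore so do any two components. An innermost component ends in an arc that meets no other component. On each side of $v$, the ends of this arc can be joined without meeting any edge or circle. The resulting closed curve meets $D$ in two points.
\end{proof}

Let $V$ be a Seifert matrix for $F$, and put $a(D)=|\det V|$. Let $\Lambda(D)$ be $H_1(F;\Z)$ with the even form $-(V+V^T)$. Write a cycle in a block as $x=\sum x_e e$, with the edges oriented from one class of the bipartition to the other. The form is given by two standard rules.

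\begin{enumerate}[(P1)]
\item If $x$ and $y$ lie in the same block, then $\langle x,y\rangle=\sum x_ey_e$.
\item Unlinked blocks are orthogonal. For $x$ on the left of a circle $v$ and $y$ on its right, $\langle x,y\rangle$ is the intersection number $x\cdot y$ on $F$, up to a fixed sign. Thus if $y$ passes once through $v$, then $\langle x,y\rangle=\pm\sum x_e$, summed over the edges that end on one of the two arcs into which $y$ divides $v$.
\end{enumerate}

The first rule is the Goeritz form of a special alternating diagram. The second holds because one of the two linking numbers between cycles in different Murasugi summands vanishes.

\subsection{Hypertrees}

A \textit{region} is a component of the complement of the Seifert circles in $S^2$. A region $R$ that contains edges gives a connected plane graph $G_R$, by collapsing each complementary disk of $R$ to a vertex. Color a circle \textit{black} for $R$ if it is oriented as the boundary of $R$, and \textit{white} otherwise. This is a bipartition of $G_R$. A face $r$ of $G_R$ meets the circles in $2k(r)$ arcs, its \textit{corners}, which alternate in color.

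\begin{df}
Let $G$ be a connected plane bipartite graph. Let $\mathcal G$ be the graph whose vertices are the black vertices and the faces of $G$, with one edge for each black corner. A \textit{hypertree} of $G$ is a function on the faces of the form $h(r)=\deg_T(r)-1$, where $T$ is a spanning tree of $\mathcal G$.
\end{df}

The number of hypertrees of $G$ is the leading Alexander coefficient of the associated special alternating link, which is $|\det V|$ for that link; see \cite[Section 1.1]{km}. The Seifert matrix of a Murasugi sum is block triangular. Hence $a(D)$ is the product of the numbers of hypertrees of the $G_R$, and is also the corresponding product over the blocks. In particular $a(D)\neq0$, so $a(D)=a(K)$ when $D$ represents a knot $K$.

\begin{lem}\label{lem:size}
The numbers of vertices in the blocks that are not dipoles add up to at most $2a(D)$. If $a(D)=1$, then every block is a dipole.
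\end{lem}

\begin{proof}
Let $G$ be a block that is not a dipole, with $b\geq2$ black and $w\geq2$ white vertices. Then $\mathcal G$ is simple and connected, and $b_1(\mathcal G)=w-1$ by Euler's formula. K\'alm\'an's interior polynomial has nonnegative coefficients whose sum is the number of hypertrees, and its first two coefficients are $1$ and $b_1(\mathcal G)$ \cite[Section 6]{kal}. So $G$ contributes a factor of at least $w$ to $a(D)$. Exchanging the colors, the factor is also at least $b$. Finally, a sum of integers that are each at least $2$ does not exceed their product.
\end{proof}

\subsection{Completing the Seifert surface to a fiber}

\begin{df}
A \textit{completion} of $F$ is a fiber surface $P\subset S^3$, obtained from $F$ by attaching 1-handles, whose monodromy is written as a product of right-handed Dehn twists along curves that form a basis of $H_1(P;\Z)$. Its \textit{framing} is the unique one in which these curves have winding number zero.
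\end{df}

\begin{prop}\label{prop:complete}
The surface $F$ has $a(D)$ completions whose framings have pairwise distinct restrictions to $F$.
\end{prop}

\begin{proof}
Take an arc in a face that joins corners of the same color on distinct circles. Band-summing these circles along the arc gives a positive diagram with the same crossings. Its surface is $F$ with a 1-handle attached. We call this operation a black or white \textit{pinch}.

For each region $R$, choose a hypertree $h$ of $G_R$ and a spanning tree $T$ realizing it. In each face $r$, connect the $h(r)+1$ corners that belong to $T$ by $h(r)$ black pinches. Since $T$ is a spanning tree, this merges the black circles of $R$ into one. As long as two white circles remain, connectedness gives a face with corners on distinct white circles, and we pinch there. At the end $G_R$ has become a dipole, and its faces are bigons. The face $r$ has been cut into $k(r)$ bigons, so it contains $h(r)$ black pinches and $k(r)-1-h(r)$ white ones.

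Do this in every region. The graphs $G_R$ are joined in the pattern of a tree, so pinches in other regions never merge two circles of $R$ and never change the cyclic order of its edges. We obtain a positive diagram all of whose blocks are dipoles. Its surface $P$ is a Murasugi sum of fibers of torus links $T(2,m)$. The monodromy of such a fiber is a product of right-handed twists along the curves around $m-1$ of its $m$ bigons. A Murasugi sum of fibers is a fiber whose monodromy is the composition of theirs \cite{gabai}. So $P$ is a completion. Let $\tau$ be its framing.

For a face $r$, let $c_r$ be the immersed curve on the surface that follows the oriented boundary of $r$, running just inside the disks along the corners and through the bands along the edges. We claim that
\begin{equation}\label{eq:wind}
w_\tau(c_r)=2h(r)+1-k(r).
\end{equation}
First consider the $m$ bigons of a final dipole. Their curves cross once in each band. The oriented resolution of these crossings consists of the boundaries of the two disks, with opposite orientations, so the $m$ winding numbers add up to zero. Since $m-1$ of them vanish, they all do.

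Next, a pinch across a face replaces its curve by two curves. The boundary of the surface is on the right of $c_r$ at black corners and on the left at white corners. A black pinch therefore introduces four right quarter-turns, and lowers the total winding number by $1$. A white pinch raises it by $1$. This proves (\ref{eq:wind}).

For an original face $r$, the curve $c_r$ lies in $F$. Thus $\tau|_F$ determines the hypertree in every region.
\end{proof}

\section{The rank inequality}

\subsection{Stein structures on the branched cover}

Let $W_n(F)$ be the $n$-fold cyclic cover of $B^4$ branched along a pushed-in copy of $F$. Cutting $B^4$ along the trace of the push leaves a ball. Thus $W_n(F)$ is a cyclic union of $n$ balls, in which the upper half of a bicollar of $F\subset S^3$ in each ball is glued to the lower half in the next \cite{ak}. By the Mayer--Vietoris sequence,
\begin{equation}\label{eq:H2}
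H_2(W_n(F))\cong\Big\{(x_1,\dots,x_n)\in H_1(F)^n:\ \sum x_i=0\Big\}.
\end{equation}
Here a tuple corresponds to the sum of 2-chains bounded by $x_i$ in the $i$-th ball.

\begin{prop}\label{prop:stein}
Let $P_1,\dots,P_n$ be completions of $F$ with framings $\tau_1,\dots,\tau_n$. Then $W_n(F)$ has a Stein structure with
\[
c_1(x_1,\dots,x_n)=\sum_{i=1}^{n-1}(\tau_n|_F-\tau_i|_F)(x_i).
\]
\end{prop}

\begin{proof}
Let $P$ be the abstract surface obtained from $F$ by attaching the extra 1-handles of all the $P_i$, with disjoint feet. Divide the disk $E$ into sectors $E_1,\dots,E_n$. Form the Lefschetz fibration $Z\to E$ with fiber $P$ whose vanishing cycles over $E_i$ are the twist curves of $P_i\subset P$. These curves are homologically nontrivial in $P$, so $Z$ is Stein.

The manifold $Z$ is built from $F\times E$ by adding 1-handles and 2-handles. Only the 2-handles over $E_i$ run over the 1-handles that come from $P_i$. We may therefore shrink those 1-handles so that they lie over $E_i$. Then $Z=Z_1\cup\dots\cup Z_n$, where $Z_i\to E_i$ is the Lefschetz fibration with fiber $P_i$, and consecutive pieces meet in the product of $F$ with a radius.

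The boundary of $Z_i$ is $S^3$, with the open book whose page is $P_i$. Since $Z_i$ is Stein, it is a 4-ball \cite{eli}, and the identification of its boundary with $S^3$ extends over it by Cerf's theorem. The product of $F$ with the two radii that bound $E_i$ is a bicollar of $F\subset P_i\subset S^3$. Hence $Z$ is diffeomorphic to $W_n(F)$, with $Z_i$ corresponding to the $i$-th ball.

Fix a framing $\tau$ of $P$. On a vanishing cycle $\gamma\subset P_i$, the Chern cocycle has the value $w_\tau(\gamma)=(\tau|_{P_i}-\tau_i)(\gamma)$. The class $(x_1,\dots,x_n)$ runs over the 2-handles of $Z_i$ with multiplicities given by the expansion of $x_i$ in the vanishing cycles of $P_i$. So $c_1$ takes the value $\sum_i(\tau|_F-\tau_i|_F)(x_i)$ on it. Since $\sum x_i=0$, we may replace $\tau|_F$ by $\tau_n|_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Fix $P_n$, and let $P_1,\dots,P_{n-1}$ range independently over the completions in Proposition \ref{prop:complete}. In (\ref{eq:H2}), the entries $x_1,\dots,x_{n-1}$ are arbitrary. We thus obtain $a(D)^{n-1}$ Stein structures on $W_n(F)$ with distinct Chern classes. Now apply Theorem \ref{thm:plam}.
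\end{proof}

\subsection{Crossings of both signs}

For a homogeneous knot we have no Stein filling at hand. Instead we'll cut a cobordism made of two Stein pieces in two different ways. In the next statement, $L_+$ and $L_-$ may link each other arbitrarily.

\begin{prop}\label{prop:mixed}
Let $L=L_+\cup L_-$ be an integer-framed link in $S^3$. Suppose that the surgeries $Y$, $Y_+$, $Y_-$ on $L$, $L_+$, $L_-$ are rational homology spheres. Let $W_+$ be the trace of $L_+$, and let $W_-$ be the trace of $L_-$ with its orientation reversed. If $W_\pm$ has $N_\pm$ Stein structures with distinct $\Spinc$ structures, then $\dim\HF(Y)\geq N_+N_-$.
\end{prop}

\begin{proof}
Puncture $W_-$ and $W_+$ to get cobordisms $X_-\colon Y_-\to S^3$ and $X_+\colon S^3\to Y_+$, and let $X$ be their union. It is built on $Y_-$ by attaching 2-handles along the meridians of $L_-$ and along $L_+$. Attaching the handles along $L_+$ first writes $X$ as the union of cobordisms $X_1\colon Y_-\to Y$ and $X_2\colon Y\to Y_+$.

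A $\Spinc$ structure on $X$ is determined by its restrictions to $X_-$ and $X_1$. Indeed, suppose that $\delta\in H^2(X)$ vanishes on both. Since $H^1(Y_-)=0$, it lifts uniquely to $H^2(X,Y_-)$, and the lift vanishes in $H^2(X_-,Y_-)$ and in $H^2(X_1,Y_-)$. It then vanishes on every handle, so $\delta=0$. Likewise, since $H^1(Y_+)=0$, a $\Spinc$ structure is determined by its restrictions to $X_+$ and $X_2$.

Let $c_i^+\in\HF(Y_+)^*$ and $c_j^-\in\HF(Y_-)$ be the contact classes of the given Stein structures. Let $\ft_{ij}$ be the $\Spinc$ structure on $X$ that restricts to the $i$-th one on $X_+$ and to the $j$-th one on $X_-$. Cutting along $S^3$ and using Theorem \ref{thm:plam} twice gives
\begin{equation}\label{eq:delta}
c_i^+\big(\widehat F_{X,\ft}(c_j^-)\big)\neq0\quad\Longleftrightarrow\quad\ft=\ft_{ij}.
\end{equation}
Now put
\[
x_{ij}=\widehat F_{X_1,\ft_{ij}}(c_j^-)\in\HF(Y),\qquad
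y_{kl}=c_k^+\circ\widehat F_{X_2,\ft_{kl}}\in\HF(Y)^*.
\]
If $\ft_{ij}$ and $\ft_{kl}$ differ on $Y$, then $y_{kl}(x_{ij})=0$. Otherwise $\ft_{ij}|_{X_1}$ and $\ft_{kl}|_{X_2}$ glue uniquely, because $H^1(Y)=0$. By the composition law and (\ref{eq:delta}), $y_{kl}(x_{ij})\neq0$ exactly when they glue to $\ft_{kj}$.

In that case $\ft_{ij}$ and $\ft_{kj}$ agree on $X_1$ and on $X_-$, so $i=k$. Also $\ft_{kl}$ and $\ft_{kj}$ agree on $X_2$ and on $X_+$, so $l=j$. Thus the matrix $\big(y_{kl}(x_{ij})\big)$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homog}]
The spanning tree presents $F$ as a disk with bands. Let $F_\pm$ consist of the disk and the bands of sign $\pm$, so that $\partial F_\pm=K_\pm$. The cover $W_n(F)$ consists of one 0-handle and $n-1$ 2-handles for each band \cite{ak}. It is therefore the trace of a link $L_+\cup L_-$, where $L_\pm$ has trace $W_n(F_\pm)$.

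By homogeneity, every negative crossing left in $F_+$ is a bridge of the Seifert graph. Rotating one side of the bridge by a full turn makes the crossing positive. So $F_+$ is isotopic to the surface of a connected positive diagram $D_+$. In the same way, the mirror of $F_-$ is isotopic to the surface of a connected positive diagram $D_-$. Since $|\det V|$ is multiplicative over blocks, $a(K)=a(D_+)a(D_-)$. The proof of Theorem \ref{thm:rank} lets us apply Proposition \ref{prop:mixed} with $N_\pm=a(D_\pm)^{n-1}$.
\end{proof}

\section{The fibered case}

By Theorem \ref{thm:rank} and Lemma \ref{lem:size}, it remains to study positive diagrams whose blocks are all dipoles. For a dipole $d$ with $m$ edges, put $\rho(d)=m-1$. The rank of $\Lambda(D)$ is $\sum\rho(d)$. This lattice is generated by \textit{roots} (vectors of norm $2$), namely the differences of two edges of a dipole.

\begin{df}
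A connected positive link diagram $D$ is \textit{small} if its blocks are dipoles and $\Lambda(D)$ is positive definite of rank at most $8$.
\end{df}

We write $\Sigma(D)$ for the branched double-cover. It is unchanged by Conway mutation.

\subsection{Absorbing leaves}

Let $D$ be small with $H(D)$ connected. Let $d'$ be a leaf of $H(D)$, linked with $d$ along the circle $v$. By Lemma \ref{lem:split}, the other circle of $d'$ meets no other block. Read the ends of the edges of $d$ and $d'$ around $v$ as letters $x$ and $y$, respectively. Call $d'$ \textit{absorbable} if this cyclic word is $yxy^ex^f$ or its reverse, with $e,f\geq1$.

\begin{lem}\label{lem:absorb}
If $d'$ is absorbable, then mutations and isotopies take $D$ to a small diagram $D'$ of the same rank with $H(D')=H(D)\setminus d'$.
\end{lem}

\begin{proof}
Every other dipole at $v$ lies in one gap between consecutive letters $y$. By connectedness, that gap contains an $x$. So the letters of $y^e$ are adjacent on $v$.

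Let $A$ consist of the other dipoles in the gap that contains the single $x$, together with everything attached to them away from $v$. Along $v$ we read $y\,A'\,x\,A''\,y^e$, where $A'$ and $A''$ are the ends of edges of $A$. A dipole of $A$ on the same side of $v$ as $d$ is unlinked with $d$, so it meets only one of $A'$ and $A''$. Thus $A$ lies in a disk that arches over $x$ and meets $v$ in two arcs. This disk is a 2-string tangle, and $d'$ lies in a second such arch just outside it. Exchanging these two adjacent tangles is a composition of mutations. It does not change the word of any linked pair of dipoles, so it preserves $H$ and $\Lambda$.

Now $y\,x\,y^e$ is a consecutive string of crossings, forming the braid $\sigma_2\sigma_1\sigma_2^e=\sigma_1^e\sigma_2\sigma_1$. After this isotopy $d'$ has one edge, which a Reidemeister I move removes. The net effect is to delete $d'$ and replace $x$ by $e+1$ adjacent edges. The rank and the signature are unchanged, so the new lattice is still definite.
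\end{proof}

A leaf $d'$ that is not absorbable has at least one of the following types.
\begin{itemize}
\item[$(\alpha)$] Two edges of $d'$ divide the edges of $d$ into two sets of size at least $2$.
\item[$(\beta)$] Two edges of $d$ divide the edges of $d'$ into two sets of size at least $2$.
\item[$(\gamma)$] The word is $(xy)^3$.
\end{itemize}
This is clear if the word has four runs. If it has at least six, then $(\alpha)$ holds when $d$ has at least four edges and $(\beta)$ holds when $d'$ does, which leaves only $(\gamma)$. The three types force $\rho(d)\geq3$, $\rho(d')\geq3$, and $\rho(d)=\rho(d')=2$, respectively. In all cases
\begin{equation}\label{eq:four}
\rho(d)+\rho(d')\geq4.
\end{equation}

\subsection{Diagrams without cycles}

\begin{prop}\label{prop:tree}
Let $D$ be small. If $H(D)$ is a tree and $\Lambda(D)\neq0$, then mutations take the link of $D$ to an ADE link. If $H(D)$ is a forest, then $\Sigma(D)$ is an L-space.
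\end{prop}

\begin{proof}
The second statement follows from the first and Lemma \ref{lem:split}. For the first, we may assume by Lemma \ref{lem:absorb} that no leaf is absorbable. We claim that $H(D)$ is then a path.

Suppose that it has at least three leaves. If two of them had different neighbors, then (\ref{eq:four}) and a third leaf would give rank at least $9$. So $H(D)$ is a star. Let $d$ be its center.

Suppose that $\rho(d)\leq2$. Then no leaf has type $(\alpha)$. Two leaves of type $(\gamma)$ at the same circle would be linked, so there are at most two such leaves, and some leaf has type $(\beta)$. The rank is then at least $2+2+2+3$ or $1+3+3+3$, which is too large.

Hence $\rho(d)\geq3$. No leaf has type $(\gamma)$, and by the rank bound at most one has type $(\beta)$. By (P2), a leaf of type $(\alpha)$ contains a root $u$ whose pairing with a cycle $\sum c_ee$ of $d$ is $\pm\sum_{e\in S}c_e$, where $S$ and its complement each have at least two edges. There are two cases.
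\begin{enumerate}[(i)]
\item All leaves have type $(\alpha)$. Two of them are at the same circle. They are unlinked, so they give orthogonal roots $u_1,u_2$ with disjoint sets $S_1,S_2$. Take distinct $e_1,e_2\in S_1$ and $e_3,e_4\in S_2$. For suitable signs, $e_1+e_2-e_3-e_4\pm u_1\pm u_2$ has norm $4+2+2-4-4=0$.
\item One leaf has type $(\beta)$ but not $(\alpha)$. Its word is $y^axy^bx^c$ with $a,b\geq2$. Let $e_1$ be the edge of $d$ given by the single $x$. This leaf contains a vector $z$ of norm $4$ whose pairing with $\sum c_ee$ is $\pm2c_{e_1}$. Take $u$ and $S$ from a leaf of type $(\alpha)$, with $e_1\in S$, and choose distinct $e_2,e_3\notin S$. For suitable signs, $2e_1-e_2-e_3\pm z\pm u$ has norm $6+4+2-8-4=0$.
\end{enumerate}
Both cases contradict definiteness, so $H(D)$ is a path $d_1,\dots,d_m$.

Suppose that $d_{i-1}$ and $d_{i+1}$ meet $d_i$ at the same circle $v$. Then the other circle $w$ of $d_i$ meets no other block. The dipoles at $v$ with index greater than $i$ and those with index less than $i$ form connected families that are unlinked with each other. So they end in complementary arcs of $v$. There is therefore a 2-string tangle containing all $d_j$ with $j>i$, their arc of $v$, the edges of $d_i$ that end on this arc, and a parallel arc of $w$. Rotate the tangle by $\pi$ about the axis parallel to these arcs. This mutation moves $d_{i+1}$ from $v$ to $w$ and keeps the diagram positive. It changes the pairings between the two sides only by an overall sign, so the lattice is preserved.

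Do this for $i=2,\dots,m-1$ in turn. At the end no circle meets more than two dipoles, and when it meets two they lie on opposite sides. The diagram is then a closed positive braid. Its lattice is generated by roots with a connected pairing graph, and so is indecomposable. Hence the link is prime, and (L2) applies.
\end{proof}

\subsection{Diagrams with cycles}

\begin{lem}\label{lem:twist}
Let $D_0,\dots,D_m$, with $m\geq2$, be connected positive diagrams with positive definite lattices. Suppose that they agree except in a twist region, where $D_a$ has $a$ crossings between parallel strands. If $\Sigma(D_0)$ and $\Sigma(D_m)$ are L-spaces, then so is $\Sigma(D_1)$.
\end{lem}

\begin{proof}
The manifolds $\Sigma(D_a)$ are Dehn fillings of one manifold along slopes $\mu+a\nu$. Their first homology groups have orders $|s+ta|$ for some integers $s,t$, and $s+ta$ vanishes at the rational longitude. On the other hand, the Conway skein relation gives
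\[
\det\Lambda(D_{a+1})=2\det\Lambda(D_a)-\det\Lambda(D_{a-1}).
\]
These determinants are positive, so $|s+ta|$ is a positive affine function on $\{0,\dots,m\}$. It follows that $s+ta$ has no zero in $[0,m]$, and (L4) applies.
\end{proof}

\begin{prop}\label{prop:cycle}
If $D$ is small, and $H(D)$ is connected and contains a cycle, then $\Sigma(D)$ is not an L-space.
\end{prop}

\begin{proof}
\textit{Step 1: induced cycles are hexagons.} Take an induced cycle of length $2\ell\leq8$, at a circle $v$. Each of the two neighbors of a dipole in the cycle partitions its edges nontrivially, and some pair of edges is separated by both partitions. We can therefore replace the dipoles, one at a time, by pairs of their edges while keeping consecutive ones linked. This gives a cycle of $2\ell$ roots in which consecutive roots pair to $\pm1$ and all other pairs are orthogonal.

The product of these $2\ell$ signs is $-1$, since otherwise a signed sum of the roots has norm $0$. Let $B$ be the $\ell\times\ell$ matrix of pairings between the roots on the two sides of $v$. Then $\det B=\pm(1+(-1)^\ell)$. By (P2), $(\det B)^2$ is the determinant of the intersection form on the first homology of a subsurface of $F$. Such a determinant is $0$ or $1$. So $\ell$ is odd, and $\ell=3$.

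\textit{Step 2: we may assume that $H(D)$ is a hexagon.} A leaf that is not absorbable would give rank at least $4+5$, by (\ref{eq:four}). By Lemma \ref{lem:absorb} we may thus assume that there are no leaves. Now $H(D)$ is connected and bipartite, has at most $8$ vertices, contains a hexagon, and has no $4$-cycle. So it is either the hexagon, or the hexagon with a path of length $3$ joining opposite vertices. In the second case every dipole has two edges, and there are three induced hexagons. Their three sign products multiply to $+1$, since each pairing occurs twice. This contradicts Step 1.

\textit{Step 3: the word along $v$.} Label the six dipoles by $i\in\Z/6\Z$, and read the labels of their edges around $v$. This cyclic word has at most $14$ letters. The dipoles $i+2,i+3,i+4$ form a connected family unlinked with $i$. Let $I_i$ be the smallest arc that contains the letters $i$ and misses this family. Nonconsecutive arcs $I_i$ are disjoint, and consecutive ones overlap. So the six arcs cover $v$ in cyclic order.

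Put $j=i+1$, and let $U_i$ be the word in $I_i\cap I_j$. It uses only the letters $i$ and $j$, begins with $j$, and ends with $i$. Between $U_i$ and $U_j$ only the letter $j$ occurs. Each $U_i$ has length at most $4$, so it is $j^ai^b$ with $a,b\geq1$, or it is $jiji$. The braid relation turns $jiji$ into $jjij$, whose last letter falls outside the overlap. We may therefore assume that every $U_i$ has the form $j^ai^b$.

Suppose that $\Sigma(D)$ is an L-space. If $a\geq2$, then $j^a$ is a twist region. Deleting it unlinks $i$ from $j$ and leaves a small diagram whose graph is a forest. The branched double-cover of that diagram is an L-space by Proposition \ref{prop:tree}. By Lemma \ref{lem:twist}, we still have an L-space after replacing $j^a$ by $j$. The same applies to $i^b$. We may thus assume that $U_i=ji$ for every $i$.

\textit{Step 4: the link is a closed 3-braid.} Draw $v$ horizontally, and draw the other six circles as thin ovals along the arcs $I_i$, alternately above and below $v$. Between overlaps there are three strands, which we number from bottom to top. As usual, the rising strand is on top in a positive crossing.

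Consider an overlap in which an upper oval ends and a lower one begins. We see a cup, then two positive crossings, then a cap. One strand rises from the cup to the cap and passes over at both crossings. Straightening it gives the braid $\sigma_2^{-1}\sigma_1^{-1}$. The other kind of overlap similarly gives $\sigma_1^{-1}\sigma_2^{-1}$. A crossing between overlaps is $\sigma_1$ for an upper oval and $\sigma_2$ for a lower one. We have
\[
\sigma_2^{-1}\sigma_1^{-1}\sigma_2=\sigma_1\sigma_2^{-1}\sigma_1^{-1},
\qquad
\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}=(\sigma_1\sigma_2)^{-3}\sigma_1^2 .
\]
So the link is the closure of $(\sigma_1\sigma_2)^{-9}\sigma_1^m$ for some $m\geq6$. This contradicts (L3).
\end{proof}

\subsection{Homology sphere L-spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\{n,p,q\}=\{2,3,5\}$, then $\Sigma_n(T(p,q))$ is the Poincar\'e sphere. The ``if'' direction follows from the K\"unneth formula.

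Conversely, let $D$ be a positive diagram of $K$, and suppose that $\dim\HF(\Sigma_n(K))=1$. Then $\Sigma_n(K)$ is an L-space homology sphere. By Theorem \ref{thm:rank} and Lemma \ref{lem:size}, every block of $D$ is a dipole. By Lemma \ref{lem:split} and the K\"unneth formula, we may assume that $H(D)$ is connected. By (L1), $\Lambda(D)$ is positive definite, so it is an irreducible root lattice.

Let $n=2$. Then $\Lambda(D)$ is unimodular, so it is $E_8$ and $D$ is small. By Proposition \ref{prop:cycle}, $H(D)$ is a tree. By Proposition \ref{prop:tree}, $K$ is related by mutations to an ADE link of determinant $1$, which must be $T(3,5)$. That knot is unchanged by mutation, since each of its Conway spheres bounds a rational tangle. So $K=T(3,5)$.

Let $n\geq3$. The order of $H_1(\Sigma_n(K))$ is $\prod|\Delta_K(\zeta)|$, taken over the $n$-th roots of unity $\zeta$. A factor $\Phi_6$ contributes $4$ to this product when $n=3$, and contributes $3$ when $n=4$. By (L1), either $n=3$ and $\Delta_K=\Phi_{10}^s$, or $n=5$ and $\Delta_K=\Phi_6^s$. The rank and determinant of $\Lambda(D)$ are then $(4s,5^s)$ or $(2s,3^s)$. The only irreducible root lattices with these invariants are $A_4$ and $A_2$, so $s=1$.

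Each dipole has at least two edges, so $D$ has at most $2\operatorname{rank}\Lambda(D)\leq8$ crossings. Among knots with at most $8$ crossings, the only one with Alexander polynomial $\Phi_{10}$ is $T(2,5)$, and the only one with $\Phi_6$ is $T(2,3)$, up to mirrors.
\end{proof}

\section{Finiteness for a fixed determinant}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $K$ be as in the theorem, and let $D$ be a positive diagram of $K$ with no nugatory crossings. Every block contains a cycle, so a connected sum decomposition as in Lemma \ref{lem:split} would have nontrivial summands. Hence $H(D)$ is connected. The lattice $\Lambda=\Lambda(D)$ is even and positive definite by (L1), and its determinant is odd and at most $N$.

By Theorem \ref{thm:rank}, $a(D)\leq N$. By Lemma \ref{lem:size}, the blocks that are not dipoles have at most $2N$ vertices in total. The number of crossings of $D$ is therefore at most $2\operatorname{rank}\Lambda+2N$, and it suffices to bound the rank.

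The faces of the blocks give generators of $\Lambda$, and the norm of a face is its length. Their pairing graph is connected. Indeed, adjacent faces of a block pair nontrivially by (P1), and two linked blocks have faces that pair to $\pm1$ by (P2). Call a face \textit{long} if it is not a bigon. By Euler's formula there are at most $2N$ long faces, each of norm at most $2N$.

The bigons generate a root lattice $R$. Omit one face from each block, choosing a long one when there is one. The remaining faces form a basis of $\Lambda$, which consists of a basis of $R$ and long faces $f_1,\dots,f_c$. If a vector of $\Lambda$ pairs nontrivially with an irreducible component of $R$, its projection to that component has norm at least $1/2$. So a long face pairs with at most $4N$ components. By connectedness, $R$ has at most $8N^2$ components.

Suppose that there is a sequence of such lattices with unbounded rank. After passing to a subsequence, $c$ and the number of components are constant. We may also assume that each component is either constant or \textit{growing}, meaning that it has a fixed type $A_m$ or $D_m$ with $m\to\infty$. At least one component is growing.

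Embed each growing component in the standard way, as $A_m\subset\Z^{m+1}$ or $D_m\subset\Z^m$. For large $m$, the projection of $f_i$ to $D_m$ is an integer vector, since half-integer vectors have norm at least $m/4$. The projection of $f_i$ to $A_m$ is also the projection of an integer vector whose coordinates have mean in $[-\frac12,\frac12]$, and that vector has norm at most $4|f_i|^2$. Let $\Z^M$ be the sum of these ambient lattices. Define $\iota\colon\Lambda\to\Z^M$ to be the inclusion on the growing components, zero on the constant ones, and the sum of the integer vectors just chosen on each $f_i$.

The growing components lie in the radical of the quadratic form
\[
q(x)=|x|^2-|\iota x|^2 .
\]
On the remaining basis vectors, the matrix of $q$ and the coordinate sums of $\iota$ are bounded. We may assume that they are constant along the sequence. Fix a combination $x$ of those basis vectors. Projecting it to the growing components gives
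\[
|x|^2\ \geq\ |\iota x|^2-\sum\frac{s(x)^2}{m+1},
\]
where the sum is over the growing components $A_m$, and $s(x)$ is the coordinate sum of $\iota x$ in that component. Letting $m\to\infty$ shows that $q(x)\geq0$. Thus $q\geq0$ on each lattice in the sequence.

Let $\epsilon\in\Lambda^*$ be a coordinate of $\iota$ in a growing component of rank $m$. Since $q\geq0$, we have $|\epsilon|^2\leq1$. Restricting $\epsilon$ to that component shows that $|\epsilon|^2\geq1-\frac1{m+1}$. But $|\epsilon|^2$ is an integer multiple of $1/\det\Lambda$, so $|\epsilon|^2=1$ once $m\geq N$. Then $(\det\Lambda)\epsilon$ is a vector of odd norm in the even lattice $\Lambda$, which is a contradiction.
\end{proof}

\section{The knot $5_2$ and the Brieskorn sphere $\Sigma(2,7,13)$}\label{sec:ex}

The Seifert graph of the positive knot $5_2$ is a square with one edge doubled. It has two hypertrees, and by (\ref{eq:wind}) they give a square face the winding numbers $1$ and $-1$. The manifold $W_2(F)$ is the linear plumbing with weights $-4$ and $-2$. Proposition \ref{prop:stein} gives Chern classes with values $-2$, $0$ and $2$ on the first sphere. These are the three rotation numbers of a Legendrian unknot with $tb=-3$, so we recover the usual three Stein structures.

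For an example of determinant $1$, take the star-shaped tree with central weight $2$ and legs $(2)$, $(2,4)$, and a chain of twelve $2$'s. Realize it by chords lying alternately inside and outside a circle. Replace a chord of weight $m$ by a block that is a cycle of length $m$. This gives a positive knot $K$ of genus $8$ with $\Sigma_2(K)=\Sigma(2,7,13)$. Its lattice is definite and unimodular, so (L1) gives no obstruction. However, $a(K)=2$, and Theorem \ref{thm:rank} recovers the fact that $\Sigma(2,7,13)$ is not an L-space.

\section{Future directions}

\subsection{Homogeneous knots}

The conjecture remains open for branched covers of general knots, and we have not proved it for all homogeneous knots. Under the hypotheses of Theorem \ref{thm:homog}, a homogeneous knot with $\dim\HF(\Sigma_n(K))=1$ has $a(K)=1$, and so is fibered \cite{crom}. To go further, one would need to remove the hypothesis on $K_\pm$ and to treat fibered diagrams with blocks of both signs.

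\subsection{Relationship with the anti-diagonal filtration}

The Stein structures of Proposition \ref{prop:stein} give explicit classes in $\HF(-\Sigma_2(K))$. It would be interesting to locate them among the Bigelow generators of \cite{tw}, and to decide whether they all lie in the same extremal level of the filtration induced by the $R$-grading.

\end{document}
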